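# A short proof that observables infinitely cohomologous to zero are constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Lima and Smania showed that, for a large class of piecewise monotone interval maps, a nonconstant function of bounded $p$-variation cannot be a coboundary of every order. We give a one-page proof, based on a single power series whose coefficients are finite averages over the inverse branches of a horseshoe. It needs no Hilbert basis, no transfer operator and no uniform estimate on the successive solutions. It also gives more: the solutions need only be bounded, and the hypotheses on the map are purely topological.

## 1. Statements

Let $I$ be an interval. Let $T\colon I\to I$ be *piecewise monotone*: $I$ is partitioned into finitely many intervals, on each of which $T$ is continuous and strictly monotone. Put
$$\mathcal Lf=f\circ T-f .$$
Fix $1\le p<\infty$. Let $BV_p$ be the space of functions $f\colon I\to\mathbb R$ with
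$$\operatorname{var}_p(f)=\sup_{t_0<\dots<t_m}\Big(\sum_{i=1}^m|f(t_i)-f(t_{i-1})|^p\Big)^{1/p}<\infty .$$
Write $f\doteq g$ if $f=g$ outside a countable set. Since $T$ is finite-to-one, $\mathcal L$ respects this relation. Call $f$ *essentially constant* if $f\doteq c$ for some constant $c$.

The hypotheses of de Lima and Smania [2] are as follows.

* **(D1)** $T$ is Lipschitz on each piece, and $\operatorname{ess\,inf}|T'|>0$.
* **(D2)** $T(I)=I$. For every nondegenerate interval $H\subset I$ there are $n$ and finitely many disjoint open intervals $H_i\subset H$ such that $T^n$ is a homeomorphism on each $H_i$ and $\operatorname{int}I\subset\bigcup_iT^n(H_i)$.
* **(D3)** There are nonempty open intervals $J_1,J_2\subset J\subset I$, with $J_1\cap J_2=\emptyset$, such that $T$ maps each $J_i$ homeomorphically onto $J$.
* **(D4)** $T$ has an exact, absolutely continuous invariant probability $\mu$ with support $I$, whose density is $\mu$-essentially bounded away from $0$ and $\infty$.

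Their main theorem is the following.

**Theorem 1** ([2, Theorem 1]). *Assume (D1)–(D4), and let $u_0\in BV_p$ not be essentially constant. Then there are $M\ge0$ and $u_1,\dots,u_M\in BV_p$ with these properties.*

*(a) $\mathcal L^iu_i\doteq u_0$ for all $i\le M$.*

*(b) If $i\le M$, $w\in L^1(\mu)$ and $\mathcal L^iw=u_0$ $\mu$-a.e., then $w-u_i$ is $\mu$-a.e. constant. If also $w\in BV_p$, then $w-u_i$ is essentially constant.*

*(c) For every $\rho\in BV_p$ and $c\in\mathbb R$, we have $\mathcal L\rho\ne u_M+c$ throughout some nonempty open set, except possibly when $M=0$ and $c=-\int u_0\,d\mu\neq0$.*

The exception in (c) disappears under the usual normalization $\int u_0\,d\mu=0$. It is not printed in [2], but without it, or that normalization, the statement is false. Indeed, take $u_0=1+\mathcal L\rho$ with $\rho\in BV_p$ not essentially constant. Then $\int u_0\,d\mu=1$ forces $M=0$, and yet $\mathcal L\rho=u_0-1$.

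### Previous work

Bamón, Kiwi, Rivera-Letelier and Urzúa [1] treated Lipschitz functions and $T(x)=\ell x \bmod 1$. They bound the successive solutions uniformly, and then show that some Fourier coefficient must grow. De Lima and Smania [2] follow this plan, after constructing a Hilbert basis of $L^2(\mu)$ from the kernel of the transfer operator. Theirs is the only proof of Theorem 1 that I know of; see Section 5.

Avila [2, Theorem 2] obtained the analogous result for $L^1(\mu)$ solutions, under the additional assumption that $u_0$ has exponentially decaying correlations with every bounded function. His proof uses the same basis. He also showed that continuity of $u_0$ alone is not enough [2, Theorem 6].

### What is new

We use only the following consequence of (D2).

* **(C)** For every nonempty open interval $H\subset I$, the set $I\setminus T^N(H)$ is finite for all large $N$.

It follows from (D2) because $\operatorname{int}I$ is cofinite in $I$, and a surjection maps cofinite sets to cofinite sets.

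**Theorem 2.** *Let $T$ be piecewise monotone and satisfy (C) and (D3). Let $u\in BV_p$. Suppose that for every $n\geq 1$ there is a bounded function $v_n$ with $u\doteq\mathcal L^nv_n$. Then $u$ is essentially constant.*

Here (D1) and (D4) are not assumed, and the $v_n$ need not even be measurable. We prove Theorem 2 in Section 2 and deduce Theorem 1 in Section 3. Section 4, which is not needed for either theorem, extracts a quantitative bound from the same argument.

The idea of turning $\mathcal L$ into multiplication by $z-1$, and finding a zero of infinite order at $z=1$, is Avila's [2, Lemma 5.1]. Power series along backward orbits appear in work on solenoidal attractors [1, 3]. The new ingredient is the choice of coefficients (2) below. Their exponential decay follows directly from the definition of $p$-variation, so no decay of correlations is needed.

### Elementary facts about $BV_p$

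Let $f\in BV_p$.

**(V1)** *$f$ is bounded and has only countably many discontinuities.* The function $W(t)=\operatorname{var}_p(f|_{I\cap(-\infty,t]})^p$ is bounded and nondecreasing, and $|f(t)-f(s)|^p\le W(t)-W(s)$ for $s<t$.

**(V2)** *Unless $f\doteq0$, there is a nonempty open interval on which $f$ never vanishes.* By (V1), such an $f$ is nonzero at some interior point of continuity.

**(V3)** *$\mathcal Lf\in BV_p$.* Suppose that $T$ has $m$ pieces. In a sum defining $\operatorname{var}_p(f\circ T)^p$, the increments within any one piece contribute at most $\operatorname{var}_p(f)^p$ in total. At most $m-1$ increments join different pieces. So $\operatorname{var}_p(f\circ T)^p\le(2m-1)\operatorname{var}_p(f)^p$.

## 2. Proof of Theorem 2

Suppose that $u$ is not essentially constant.

**Step 1: two merging orbits that $u$ distinguishes.** By (V1), $u$ takes different values at two interior points of continuity. So there are nonempty open intervals $A,B\subset I$ such that $u(A)$ and $u(B)$ are a positive distance apart. By (C), choose $N\ge1$ so that $T^N(A)$, $T^N(B)$ and $T^N(J)$ are cofinite in $I$.

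Let $E$ be the countable set of points that are missed by one of these three images, or at which one of the equations $u=\mathcal L^nv_n$ fails. Put
$$X=I\setminus\bigcup_{i,j\ge0}T^{-i}(T^jE).$$
Then $I\setminus X$ is countable, and $t\in X$ if and only if $Tt\in X$.

Pick a point of $X$. It has $T^N$-preimages $a\in A$ and $b\in B$. These lie in $X$, so they in turn have $T^N$-preimages $x,y\in J\cap X$. Thus
$$T^{2N}x=T^{2N}y,\qquad u(T^Nx)\ne u(T^Ny).\tag{1}$$

**Step 2: a power series.** Let $\sigma_i\colon J\to J_i$, $i=1,2$, be the inverse branches of $T$ given by (D3). Let $S_k$ be the set of the $2^k$ compositions of $k$ of these maps, with $S_0=\{\mathrm{id}\}$. For a bounded function $f$ and $k\in\mathbb Z$, define
$$c_k(f)=\begin{cases}f(T^{|k|}x)-f(T^{|k|}y),&k\le0,\\[4pt] 2^{-k}\displaystyle\sum_{\sigma\in S_k}\big(f(\sigma x)-f(\sigma y)\big),&k\ge0.\end{cases}\tag{2}$$
By (1), $c_k(f)=0$ for $k\le-2N$. Moreover,
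$$c_k(f\circ T)=c_{k-1}(f)\qquad\text{for all }k.$$
This is clear for $k\le0$. For $k\ge1$ it holds because $\sigma\mapsto T\circ\sigma$ maps $S_k$ two-to-one onto $S_{k-1}$.

Since $|c_k(f)|\le2\sup|f|$, the series
$$F_f(z)=\sum_{k\ge-2N}c_k(f)\,z^{k+2N}$$
converges for $|z|<1$. By the identity above, $F_{f\circ T}=zF_f$, and hence $F_{\mathcal Lf}=(z-1)F_f$.

All the points occurring in (2) lie in $X$, where $u=\mathcal L^nv_n$. Therefore $F_u=(z-1)^nF_{v_n}$, which gives
$$|F_u(r)|\le 2\sup|v_n|\cdot(1-r)^{n-1}\qquad(0<r<1,\ n\ge1).\tag{3}$$

**Step 3: $F_u$ converges beyond the unit disc.** Let $k\ge0$. The intervals $\sigma(J)$, $\sigma\in S_k$, are pairwise disjoint, because $\sigma_1$ and $\sigma_2$ are injective and have disjoint images. By convexity of $|\cdot|^p$ and the definition of $p$-variation,
$$|c_k(u)|^p\le2^{-k}\sum_{\sigma\in S_k}|u(\sigma x)-u(\sigma y)|^p\le2^{-k}\operatorname{var}_p(u)^p.\tag{4}$$
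So $F_u$ is holomorphic in the disc $|z|<2^{1/p}$, which contains $z=1$. By (3), $F_u$ vanishes to infinite order at $1$, so $F_u\equiv0$. But $c_{-N}(u)\neq0$ by (1). This is a contradiction. ∎

## 3. Proof of Theorem 1

**(a)** Consider the integers $n\ge0$ such that $u_0\doteq\mathcal L^nv$ for some $v\in BV_p$. They form an initial segment of $\{0,1,2,\dots\}$ by (V3), and this segment is finite by Theorem 2. Let $M$ be its largest element. Write $u_0\doteq\mathcal L^Mv$ with $v\in BV_p$, and put $u_i=\mathcal L^{M-i}v$ for $1\le i\le M$.

**(b)** Since $\mu$ is exact, it is ergodic, so the kernel of $\mathcal L$ in $L^1(\mu)$ consists of the constants. If $\mathcal L^2g=0$, then $\mathcal Lg$ is a constant with integral zero, so $\mathcal Lg=0$. By induction, $\mathcal L^i(w-u_i)=0$ implies that $w-u_i=c$ $\mu$-a.e., for some constant $c$. If $w\in BV_p$, then (V2) gives $w-u_i-c\doteq0$, since $\mu$ has full support.

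**(c)** If the conclusion fails for $\rho$ and $c$, then $\mathcal L\rho\doteq u_M+c$ by (V2) and (V3). If $M\ge1$ or $c=0$, applying $\mathcal L^M$ gives $\mathcal L^{M+1}\rho\doteq u_0$, contrary to the choice of $M$. So $M=0$ and $c\ne0$. Countable sets are $\mu$-null, so integrating gives $c=-\int u_0\,d\mu$. This is the excluded case. ∎

## 4. A quantitative bound

Counting the zeros of $F_u$ gives a bound on $M$. It also handles the twisted operators $\mathcal L_\lambda f=f\circ T-\lambda f$. For these, finiteness was proved in [1] when $T(x)=\ell x\bmod1$, $u$ is Lipschitz and $\lambda\in(0,1]$.

**Proposition 3.** *Let $T$ be as in Theorem 2, and let $u\in BV_p$. Let $A,B\subset I$ be intervals with $\delta=\operatorname{dist}(u(A),u(B))>0$. Let $N\ge1$ be such that $T^N(A)$, $T^N(B)$ and $T^N(J)$ are cofinite in $I$. Suppose that*
$$u\doteq\mathcal L_{\lambda_1}\cdots\mathcal L_{\lambda_n}v,$$
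*where $\lambda_i\in\mathbb C$, $|\lambda_i|\le1$, and $v\colon I\to\mathbb C$ has finite $p$-variation. Then*
$$n\le C_p\Big(N+\log\frac{\operatorname{var}_p(u)}{\delta}\Big),$$
*where $C_p$ depends only on $p$.*

*Proof.* Carry out Steps 1 and 2, using the assumed equation in place of the equations $u=\mathcal L^nv_n$. Put $R=2^{1/(2p)}$ and $V=\operatorname{var}_p(u)$. Estimate (4) applies to both $u$ and $v$. So $F_u$ and $F_v$ are holomorphic for $|z|<R^2$, and
$$F_u(z)=(z-\lambda_1)\cdots(z-\lambda_n)F_v(z).$$
We have $|c_k(u)|R^k\le VR^{-|k|}$ for every $k$: use (4) for $k\geq0$, and $|c_k(u)|\le V$ for $k<0$. Summing over $k$ gives
$$\max_{|z|=R}|F_u(z)|\le VR^{2N}\,\frac{R+1}{R-1}.$$

For $|\lambda|\le 1$, the Blaschke factor $b_\lambda(z)=R(z-\lambda)/(R^2-\bar\lambda z)$ has modulus $1$ on $|z|=R$ and modulus less than $1$ inside. By compactness, there is $\kappa<1$, depending only on $p$, such that $|b_\lambda(z)|\le\kappa$ whenever $|z|,|\lambda|\le1$. Cauchy's estimate, followed by the maximum principle for $F_u/\prod_i b_{\lambda_i}$ on $|z|\le R$, gives
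$$\delta\le|c_{-N}(u)|\le\max_{|z|=1}|F_u(z)|\le\kappa^n\,VR^{2N}\,\frac{R+1}{R-1}.$$
Take logarithms, and use $N\ge1$ and $V\ge\delta$. ∎

## 5. Comparison with the original proof

The proof of Theorem 1 in [2] has three parts:

1. The construction of a Hilbert basis of $L^2(\mu)$ from the kernel of the transfer operator, and a proof of its completeness using Lebesgue differentiation and exactness (Section 3 there).
2. A bound on $\operatorname{var}_p(u_n)$ that is uniform in $n$, obtained on $J$ and then propagated to $I$ (Lemmas 4.3 and 4.4).
3. A recursion showing that one Fourier coefficient of $u_n$ grows linearly in $n$.

Section 2 above replaces all three. The invariant measure enters only in parts (b) and (c) of Section 3.

Avoiding the second part also closes a gap for $p>1$. Lemma 4.3 of the arXiv version of [2] asserts that $\operatorname{var}_p(\mathcal Lf|_J)\ge\operatorname{var}_p(f|_J)$. Its proof treats $\operatorname{var}_p$ as superadditive over disjoint intervals. This is correct for $p=1$, but in general only $\operatorname{var}_p^{\,p}$ is superadditive.

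The asserted inequality can in fact fail. Take $T(x)=2x\bmod1$, $J=(0,1)$, $p=7$ and
$$f(x)=\sum_{j=0}^5\cos(2\pi2^jx),\qquad\text{so that}\qquad \mathcal Lf(x)=\cos(2\pi\cdot64x)-\cos(2\pi x).$$
Then $\operatorname{var}_7(f|_J)\ge f(0^+)-f(1/3)=9$. The function $\cos(2\pi mx)$ has oscillation $2$ and total variation $4m$, so its $p$-variation is at most $2(2m)^{1/p}$. Hence $\operatorname{var}_7(\mathcal Lf|_J)\le4+2\cdot2^{1/7}<9$.

Our argument never compares the sizes of different $v_n$, and it treats all $p\in[1,\infty)$ alike.
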